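\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.85in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}
\title[Failure of the ON/OFF principle]{The first Dirichlet eigenvalue of the $p$-Laplacian and dihedral obstacles: failure of the ON/OFF principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
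Let an obstacle with dihedral symmetry $\mathbb D_n$ rotate about its center inside a disk with a different center. Chorwadwala and Ghosh asserted that the first Dirichlet eigenvalue of the $p$-Laplacian decreases from the ON to the OFF position, strictly if $p>\frac32$, and asked whether the decrease is strict for all $p$. We show that even the non-strict assertion is false for every $1<p<\infty$. For all large $n$ there are convex analytic obstacles for which the order of the two positions is reversed, and others for which neither position is extremal. The order can also be reversed for every $n\ge4$ when $p=2$, and for every $n\ge2$ when $p$ is close to $1$. On the positive side, for $p=2$ and every $n$ we prove strict monotonicity for small obstacles.
\end{abstract}
\maketitle

\section{Introduction and statements of the main results}
For a bounded domain $\Om\subset\R^2\cong\C$ and $1<p<\infty$, let
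$$\la_1(\Om)=\min\Big\{\int_\Om|\nabla u|^p:\ u\in W^{1,p}_0(\Om),\ \|u\|_p=1\Big\}.$$
This is the first eigenvalue of
\begin{equation}\tag{E}\label{E}
-\Delta_pu=\la|u|^{p-2}u\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om .
\end{equation}
It is simple, and no other eigenvalue has a nonnegative eigenfunction \cite{Lin}.

If $\Om$ is a disk with a circular hole, then $\la_1$ strictly decreases as the hole moves outwards. See \cite{HKK,Kes} for $p=2$ and \cite{ABS} for all $p$. We are concerned with rotations of a hole $P$ that is not circular. We use the setting of \cite{CG}, normalized as follows, with $n\ge2$.
\begin{description}
\item[A0] $P=\{\varrho e^{i\phi}:0\le\varrho<f(\phi)\}$, where $f$ is positive and of class $C^2$.
\item[A1] $f$ is even and has period $2\pi/n$.
\item[A2] $f$ is nonincreasing and nonconstant on $[0,\pi/n]$.
\item[D] $B_c$ is the unit disk centered at $c\in(0,1)$, and $\max f<1-c$.
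\end{description}
\begin{definition}
Such a pair $(B_c,P)$ is a \emph{configuration of order $n$}. It is \emph{oval} if $\pa P$ is real analytic with positive curvature and $f$ is strictly decreasing on $[0,\pi/n]$. We put
$$\Om_t=B_c\setminus e^{it}\overline P,\qquad \la_1(t)=\la_1(\Om_t).$$
The position $t=0$, in which an outer vertex of $P$ points to the center of $B_c$, is called \emph{ON}. The position $t=\pi/n$, in which an inner vertex does so, is called \emph{OFF}.
\end{definition}
The function $\la_1(t)$ is continuous and even, with period $2\pi/n$. By the \emph{ON/OFF principle} for $(p,n)$ we mean the statement that it is nonincreasing on $[0,\pi/n]$ for every configuration of order $n$.

El Soufi and Kiwan \cite{EK} proved a result of this kind for $p=2$ and two concentric domains with the same dihedral symmetry. Anoop and Ashok Kumar \cite{AA} proved strict monotonicity under rotations for $p>\frac32$ and foliated Schwarz symmetric obstacles, a class different from ours. In the present setting, Chorwadwala and Roy \cite[Theorem 5.1]{CR} stated the principle, with strict monotonicity, for $p=2$ and even $n\ge4$, and conjectured it for odd $n$. Chorwadwala and Ghosh \cite[Theorem 1.1]{CG} stated it for all $p$ and $n$, with strict monotonicity for $p>\frac32$. They left strictness for $1<p\le\frac32$ as an open problem.

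The natural completion of these statements would be strict monotonicity for all $p$ and $n$. We disprove it for every $p$. Our examples also contradict \cite[Theorem 1.1]{CG} and \cite[Theorem 5.1]{CR} themselves. The sign error in the proof in \cite{CG} is identified in Remark \ref{error}.

\begin{theorem}[Failure for every exponent]\label{T1}
Let $1<p<\infty$. There is $n_0(p)$ such that the following holds for every $n\ge n_0(p)$.
\begin{enumerate}[(i)]
\item Some oval configuration of order $n$ satisfies $\la_1(0)<\la_1(\pi/n)$.
\item For every $N\ge1$ there is an oval configuration of order $n$ for which neither the maximum nor the minimum of $\la_1(t)$ is attained at an ON or an OFF position, and $\la_1(t)$ has at least $N$ local maxima in $(0,\pi/n)$.
\end{enumerate}
\end{theorem}

Restricting the order of symmetry does not restore the principle.

\begin{theorem}[Failure for every order]\label{T2}
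An oval configuration of order $n$ with $\la_1(0)<\la_1(\pi/n)$ exists in each of the following cases:
\begin{enumerate}[(i)]
\item $p=2$ and $n\ge4$;
\item $n\ge2$ and $1<p<p_n$, for some $p_n>1$.
\end{enumerate}
\end{theorem}

Part (i) covers all the orders in the theorem of \cite{CR}, and all those in its conjecture except $n=3$. The expected behaviour does occur for small obstacles.

\begin{theorem}[Strict monotonicity for small obstacles]\label{T3}
Let $p=2$, $n\ge2$, $c\in(0,1)$, and let $P$ satisfy {\rm(A0)--(A2)}. There is $C>0$ such that
$$\frac{d}{dt}\la_1\big(B_c\setminus\ep e^{it}\overline P\big)=-(C+o(1))\,\ep^n\sin nt\qquad(\ep\to0),$$
where $o(1)$ is uniform in $t$. Thus for small $\ep$ the eigenvalue strictly decreases from ON to OFF.
\end{theorem}

The idea behind Theorem \ref{T1} is as follows. For nearly circular obstacles, the principle forces the $n$-th Fourier coefficient of $|\nabla u|^p$ on the inner circle of an eccentric annulus to be nonnegative. When the two circles touch, this function vanishes to infinite order at the point of contact. We show that its Fourier coefficients then oscillate.

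Section \ref{prelim} reduces the construction of counterexamples to a question on eccentric annuli. Section \ref{main} contains the analysis at the point of contact and the proofs of the three theorems.

\section{Preliminaries}\label{prelim}
\subsection{Auxiliary results}
We use the following standard estimates. They combine Harnack's inequality \cite{Tru}, the Carleson estimate (obtained from Harnack's inequality and boundary H\"older continuity as in \cite{CFMS}), boundary regularity \cite{Lie} and Hopf's lemma \cite{Vaz}.

\begin{proposition}\label{reg}
Let $\Gamma$ be a smooth open part of the boundary of a planar domain $G$, and let $x_0\in G$. Consider the positive solutions of
$$\dv(\alpha|\nabla u|^{p-2}\nabla u)+Vu^{p-1}=0\ \text{ in }G,\qquad u=0\ \text{ on }\Gamma,\qquad u(x_0)=1,$$
where $\log\alpha$ is locally bounded in $C^1$ and $V\ge0$ is locally bounded. These solutions are bounded in $C^{1,\gamma}$ on compact subsets of $G\cup\Gamma$, for some $\gamma>0$. Their inner normal derivatives have a positive lower bound on compact subsets of $\Gamma$. The bounds are uniform under small smooth deformations of $\Gamma$.
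\end{proposition}

Let $\Ch(\Om)=\inf_{E\subset\Om}\Per(E)/|E|$ be the Cheeger constant. For the next result see \cite{KF,Par}.

\begin{proposition}\label{cheeger}
Let $\Om\subset\R^2$ be smooth and bounded. Then $\la_1(\Om)\to\Ch(\Om)$ as $p\to1$. The infimum is attained by a connected set $E$ with $C^1$ boundary. The set $\pa E\cap\Om$ consists of circular arcs of radius $1/\Ch(\Om)$, along which $E$ is locally convex and which meet $\pa\Om$ tangentially.
\end{proposition}

\subsection{Eccentric annuli}
For $0<c<1$ and $0<r\le1-c$, let $u$ be the positive first eigenfunction of $A_{c,r}=B_c\setminus\{|z|\le r\}$ with $\|u\|_p=1$. Define
$$g_{c,r}(\phi)=|\nabla u(re^{i\phi})|^p,\qquad a_m(c,r)=\int_{-\pi}^\pi g_{c,r}(\phi)\cos m\phi\,d\phi .$$
The function $g_{c,r}$ is even. If $r=1-c$, the circles touch at $z=-r$, and we set $g_{c,r}(\pi)=0$.

\begin{lemma}\label{cont}
The map $(c,r)\mapsto g_{c,r}\in L^1(-\pi,\pi)$ is continuous, including where $r=1-c$. The eigenvalue is continuous too, and so is $u$ in $C^1$ away from the point of contact.
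\end{lemma}
\begin{proof}
Along a convergent sequence of parameters the domains eventually contain a fixed disk. Hence $\la_1$ and $\|u\|_\infty$ are bounded. The domains satisfy a uniform exterior disk condition, so radial barriers give $u\le C\operatorname{dist}(\cdot,\pa A_{c,r})$. In particular $g_{c,r}\le C^p$.

By Proposition \ref{reg}, a subsequence converges in $C^1$ away from the point of contact. The limit is a nonnegative normalized eigenfunction of the limiting domain, so it is the first one. Dominated convergence finishes the proof.
\end{proof}

\subsection{Shape derivative formula}
A \emph{profile} is an even trigonometric polynomial $F$ of period $2\pi/n$ that is strictly decreasing on $[0,\pi/n]$.

\begin{lemma}\label{transfer}
Let $F$ be a profile, let $0<r\le1-c$, and put $\mathcal I(t)=\int_{-\pi}^\pi g_{c,r}(\phi)F(\phi-t)\,d\phi$. Given finitely many pairs $(t,t')$ with $\mathcal I(t)<\mathcal I(t')$, there is an oval configuration of order $n$ with $\la_1(t)<\la_1(t')$ for all these pairs. In particular, one with $\la_1(0)<\la_1(\pi/n)$ exists if $a_n(c,r)<0$, or if $r<1-c$ and
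\begin{equation}\label{alt}
\sum_{j=0}^{2n-1}(-1)^jg_{c,r}(j\pi/n)<0 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{cont} we may assume $r<1-c$. For small $\ep>0$ the function $f=r+\ep F$ defines an oval configuration. For each $t$, Hadamard's formula \cite{GS} gives
$$\la_1(t)=\la_1(A_{c,r})+\ep(p-1)r\,\mathcal I(t)+o(\ep).$$
This proves the first claim. For $F=\cos n\phi$ we have $\mathcal I(t)=a_n\cos nt$. For \eqref{alt}, take $F=(1+\cos n\phi)^k$ with $k$ large. After normalization, this profile concentrates equally at the points $2\pi j/n$.
\end{proof}

\section{Main results}\label{main}
\subsection{The eigenfunction near the point of contact}
In this subsection and the next, $c\in J=[\frac13,\frac23]$ and $r=1-c$. We write $g_c$ and $a_m(c)$. All estimates are uniform in $c\in J$.

The map $z=r(1-ic\zeta)/(1+ic\zeta)$, $\zeta=s+iy$, takes the strip $\Sigma=\R\times(0,1)$ onto $A_{c,r}$. The line $y=0$ goes to the inner circle, and the conformal factor is
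$$\rho(s,y)=\frac{2rc}{c^2s^2+(1-cy)^2}.$$
In these variables \eqref{E} reads $\dv(\rho^{2-p}|\nabla u|^{p-2}\nabla u)+\la_1\rho^2u^{p-1}=0$. Where $\nabla u\ne0$, this is
\begin{equation}\label{strip}
\mathcal N(u)+(2-p)\nabla\log\rho\cdot\nabla u+\la_1\rho^p(\nabla u\cdot\nabla u)^{1-p/2}u^{p-1}=0,
\end{equation}
with $\mathcal N(u)=\Delta u+(p-2)D^2u(\nabla u,\nabla u)/(\nabla u\cdot\nabla u)$. Since $u$ is even in $s$,
\begin{equation}\label{gform}
g_c(\pi-x)=\big(u_y(s,0)/\rho(s,0)\big)^p,\qquad s=c^{-1}\cot(x/2).
\end{equation}

The function $e^{-s}\psi(y)$ solves $\mathcal N=0$ if
$$(\psi^2+(p-1)\psi'^2)\psi''=-\psi\big((p-1)\psi^2+(2p-3)\psi'^2\big).$$
With $\psi=R\sin\alpha$ and $\psi'=R\cos\alpha$, this gives $\alpha'=(p-1)/(\sin^2\alpha+(p-1)\cos^2\alpha)$, and $R'/R$ is bounded. So consecutive zeros of $\psi$ are at distance
$$\kappa=\frac{p\pi}{2(p-1)}.$$
After rescaling, we obtain a positive $p$-harmonic function $U_0=e^{-\kappa s}\psi(y)$ in $\Sigma$ with $\psi(0)=\psi(1)=0$ and $\psi(\frac12)=1$. It is smooth and has no critical point in $\overline\Sigma$.

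\begin{lemma}\label{limit}
As $s_0\to+\infty$, the functions $u(s_0+s,y)/u(s_0,\frac12)$ and their first $s$-derivatives converge in $C^2_{\rm loc}(\overline\Sigma)$ to $U_0$ and $\pa_sU_0$.
\end{lemma}
\begin{proof}
By Proposition \ref{reg}, any sequence of these functions, with $c$ allowed to vary, has a subsequence converging in $C^1_{\rm loc}(\overline\Sigma)$. The limit $U$ is positive and $p$-harmonic, and it vanishes on $\pa\Sigma$.

Let $S=\sup_{s\ge s_0}u$ and $S_0=\max_{s=s_0}u$. In the variable $z$, the region $s>s_0$ has diameter $d\to0$, and $-\Delta_pu\le\la_1S^{p-1}$ there. Comparison with $S_0+CS(d^{p'}-|z+r|^{p'})$, where $p'=p/(p-1)$, gives $S\le2S_0$ for large $s_0$. Thus $U$ is bounded for $s\ge0$. Moreover $U\to0$ as $s\to+\infty$. Otherwise a limit of its translates would attain a positive interior maximum and vanish on $\pa\Sigma$, contrary to the strong maximum principle.

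The ratio $U/U_0$ extends continuously to $\overline\Sigma$. Let $M(s)$ and $m(s)$ be its maximum and minimum over $y$. By comparison on half-strips, $M$ is nonincreasing and $m$ is nondecreasing. By Proposition \ref{reg}, $M\le Cm$. So they have finite positive limits $M_*$ and $m_*$ as $s\to-\infty$.

Let $V$ be a limit of $e^{\kappa s_j}U(s+s_j,y)$ with $s_j\to-\infty$. On every cross-section, $V/U_0$ has maximum $M_*$ and minimum $m_*$. Near a point where $V/U_0=M_*$ both gradients are nonzero, so $M_*U_0-V\ge0$ solves a uniformly elliptic linear equation there. The strong maximum principle and Hopf's lemma give $V\equiv M_*U_0$. Hence $m_*=M_*$, and $U=U_0$ by normalization.

Since $\nabla U_0\neq0$, equation \eqref{strip} is uniformly elliptic for large $s$. Schauder estimates bound the normalized translates in $C^{2,\gamma}_{\rm loc}(\overline\Sigma)$ for small $\gamma>0$. Then $u_s/u$ and $\pa_s(u^{p-1})=(p-1)u^{p-1}u_s/u$ are bounded in $C^\gamma_{\rm loc}$. Difference quotients in $s$ now bound $u_s$ in $C^{2,\gamma}_{\rm loc}$, and the lemma follows.
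\end{proof}

Because of the term $u^{p-1}$, the eigenfunction need not be analytic up to the boundary. It is, however, analytic in the tangential variable. We prove this by the parameter trick of Angenent \cite{Ang}.

\begin{lemma}\label{analytic}
Every compact subset of $(-\pi,\pi)$ has a complex neighbourhood to which all $g_c$, $c\in J$, extend as uniformly bounded holomorphic functions.
\end{lemma}
\begin{proof}
Fix $s_0\in\R$ and $c_0\in J$. Near $(s_0,0)$ we have $u_y>0$. By Schauder estimates and Lemma \ref{cont}, $u$ depends continuously on $c$ in $C^2$ there. Let $G\subset\Sigma$ be a small dilate of a fixed smooth domain, containing a half-disk centered at $(s_0,0)$. Let $\eta$ be a smooth cutoff, equal to $1$ at $(s_0,0)$ and vanishing outside a smaller half-disk. For small real $\tau$ put
$$v_\tau(s,y)=u(s+\tau\eta(s,y),y)-u(s,y)\in W^{2,4}\cap W_0^{1,4}(G).$$
Then \eqref{strip} becomes an equation $\mathcal F_c(\tau,v_\tau)=0$ in $L^4(G)$.

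For $v$ in this space, $\|v/u\|_\infty\le C\|\nabla v\|_\infty$. Writing $(u+v)^{p-1}=u^{p-1}(1+v/u)^{p-1}$, we see that $\mathcal F_c$ is holomorphic near $(0,0)$. It is also continuous in $c$. Its derivative in $v$ at $(0,0)$ is a uniformly elliptic operator with continuous leading coefficients, plus terms bounded by $C\|\nabla v\|_\infty$. By scaling, this derivative is invertible if $G$ is small.

The implicit function theorem extends $v_\tau$, and hence $u_y(s_0+\tau,0)$, holomorphically to a disk $|\tau|<\tau_0$, uniformly for $c$ near $c_0$. Now use \eqref{gform} and compactness.
\end{proof}

We also need an extension to a wide sector at the point of contact. The proof adapts exterior complex scaling \cite{Sim} to \eqref{strip}.

\begin{proposition}\label{sector}
Let $K=2p\kappa/c$. There is $\delta>0$ such that, for $0<x<\delta$,
$$g_c(\pi-x)=\exp\big(-K/x+E_c(x)\big),$$
where $E_c$ is holomorphic in $\{0<|x|<\delta,\ |\arg x|<\pi/3\}$, depends continuously on $c$, and satisfies $xE_c(x)\to0$ as $x\to0$ in this sector.
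\end{proposition}
\begin{proof}
\emph{Step 1: separation of variables.} The linearization of $\mathcal N$ at $U_0$ is $V\mapsto|\nabla U_0|^{2-p}\dv(\mathcal A\nabla V)$, where
$$\mathcal A=|\nabla U_0|^{p-2}\Big(I+(p-2)\frac{\nabla U_0\otimes\nabla U_0}{|\nabla U_0|^2}\Big).$$
The ratio $\mathcal A_{12}/\mathcal A_{22}$ depends only on $y$. Let $\chi(y)$ be its primitive with $\chi(0)=0$, and put $\sigma=s-\chi(y)$. This shear removes the mixed terms. In the coordinates $(\sigma,y)$ the matrix $\mathcal A$ becomes $e^{-(p-2)\kappa\sigma}\operatorname{diag}(b_1(y),b_2(y))$, with $b_1,b_2$ smooth and positive on $[0,1]$. Also $U_0=e^{-\kappa\sigma}\omega(y)$ with $\omega=e^{-\kappa\chi}\psi$.

Up to a smooth positive factor depending only on $y$, the expression $e^{\kappa\sigma}\mathcal N'(U_0)(e^{-\kappa\sigma}v)$ therefore equals
$$v_{\sigma\sigma}-p\kappa v_\sigma-Tv,\qquad Tv=-b_1^{-1}(b_2v_y)_y-(p-1)\kappa^2v .$$
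With Dirichlet conditions, $T$ is self-adjoint in $L^2(b_1dy)$. Homogeneity of $\mathcal N$ gives $T\omega=0$. Since $\omega>0$, the eigenvalues of $T$ are $0=\tau_0<\tau_1<\cdots$.

Write
$$u=e^{\Theta(\sigma)}(\omega+v),\qquad v(\sigma,\cdot)\perp\omega,\qquad \Theta'=-\kappa+\beta.$$
By Lemma \ref{limit}, $\beta$, $v$ and $v_\sigma$ tend to zero, together with their derivatives up to order two, as $\sigma\to+\infty$. For $w=(\beta,v)$, equation \eqref{strip} takes the form
\begin{equation}\label{w}
\mathcal Lw:=(\beta'-p\kappa\beta)\omega+v_{\sigma\sigma}-p\kappa v_\sigma-Tv=\mathcal R_0(w)+\mathcal R_1(\sigma,w).
\end{equation}
The term $\mathcal R_0$ comes from $\mathcal N$ and vanishes to second order at $w=0$. It is affine in $(\beta',D^2v)$, with coefficients smooth in $y$ and holomorphic in $(\beta,v,\nabla v)$ near zero.

The term $\mathcal R_1$ comes from the other two terms of \eqref{strip}, with $(\omega+v)^{p-1}=\omega^{p-1}(1+v/\omega)^{p-1}$. It is holomorphic in $(\beta,v/\omega,\nabla v)$ near zero. It depends on $\sigma$ only through the factors $\nabla\log\rho$ and $\rho^p$. For large $\re\sigma$ these are holomorphic in $\sigma$ and, with their derivatives, $O(1/|\sigma|)$.

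\emph{Step 2: the linear problem on complex contours.} Choose a smooth function $k$ with $0\le k'\le1$, $k(\xi)=0$ for $\xi\le0$, and $k(\xi)=\xi-1$ for $\xi\ge2$. For $\mu$ in the rectangle $\mathcal M=\{|\re\mu|<\frac12,\ |\im\mu|<3\}$ put
$$\gamma_\mu(\xi)=\sigma_0+\xi+\mu k(\xi),\qquad D_\mu=\gamma_\mu'(\xi)^{-1}\pa_\xi .$$
Let $\mathcal L^\mu$ and $\mathcal R_i^\mu$ be obtained by replacing $\sigma$ with $\gamma_\mu(\xi)$ and $\pa_\sigma$ with $D_\mu$.

Let $L^2_{\rm ul}$ be the space of complex functions of $(\xi,y)$ with finite norm $\sup_j\|\cdot\|_{L^2((j,j+1)\times(0,1))}$, and define $H^2_{\rm ul}$ likewise. Set
\begin{align*}
X&=\{(\beta,v):\ \beta=\beta(\xi),\ \ \beta,v,v_\xi\in H^2_{\rm ul},\ \ v|_{y=0,1}=0,\ \ v(\xi,\cdot)\perp\omega\},\\
Y&=\{h:\ h,h_\xi\in L^2_{\rm ul}\}.
\end{align*}
We claim that $\mathcal L^\mu:X\to Y$ is invertible, uniformly in $\mu\in\mathcal M$.

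Expansion in the eigenfunctions of $T$ turns $\mathcal L^\mu w=h$ into
$$(D_\mu-p\kappa)\beta=h_0,\qquad (D_\mu-\nu_j^+)(D_\mu-\nu_j^-)v_j=h_j\quad(j\ge1).$$
Here $\nu_j^\pm=\frac{p\kappa}2\pm(\frac{p^2\kappa^2}4+\tau_j)^{1/2}$ are real, and $|\nu_j^\pm|$ is comparable to $\tau_j^{1/2}$.

For real $\nu\ne0$, the operator $D_\mu-\nu$ has no bounded null function. Its inverse has kernel $\pm e^{\nu(\gamma_\mu(\xi)-\gamma_\mu(\xi'))}\gamma_\mu'(\xi')$ on the set $\nu(\xi-\xi')<0$. Since $\re\gamma_\mu'\ge\frac12$, this kernel is bounded by $Ce^{-|\nu||\xi-\xi'|/2}$. Use the $L^2$ norm with weight $e^{-\delta_0|\xi-\xi_0|}$, for a fixed small $\delta_0>0$. Young's inequality gives
$$\|\beta\|+\|D_\mu\beta\|\le C\|h_0\|,\qquad \tau_j\|v_j\|+\tau_j^{1/2}\|D_\mu v_j\|+\|D_\mu^2v_j\|\le C\|h_j\|.$$
The same bounds hold after applying $D_\mu$, which commutes with $\mathcal L^\mu$. Summing the squares over $j$ and taking the supremum over $\xi_0$ proves the claim.

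\emph{Step 3: the nonlinear problem.} The space $Z=\{h:h,h_y\in Y\}$ is a Banach algebra of bounded continuous functions, and $ZY\subset Y$. For $w\in X$, the functions $\beta$, $v$, $D_\mu v$, $v_y$ and (by Hardy's inequality) $v/\omega$ lie in $Z$. The function $D_\mu\beta$ and the second derivatives of $v$ lie in $Y$. Hence the maps $\mathcal R_i^\mu$ from a small ball of $X$ to $Y$ are holomorphic in $(\mu,w)$. On the ball of radius $\ep$, the map $\mathcal R_0^\mu$ has Lipschitz constant $O(\ep)$. On $\xi\ge-2$, the map $\mathcal R_1^\mu$ has norm and Lipschitz constant $O(1/\sigma_0)$.

Let $\eta(\xi)$ be smooth, equal to $0$ for $\xi\le-2$ and to $1$ for $\xi\ge-1$. For \emph{real} $\mu\in\mathcal M$, the function $w_\mu=\eta\cdot(w\circ\gamma_\mu)$ solves
\begin{equation}\label{fix}
w_\mu=(\mathcal L^\mu)^{-1}\big(\mathcal R_0^\mu(w_\mu)+\eta\mathcal R_1^\mu(w_\mu)+h\big).
\end{equation}
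The cutoff error $h$ is supported in $-2\le\xi\le-1$ and does not depend on $\mu$. By Step 1, $\|w_\mu\|_X$ and $\|h\|_Y$ tend to zero as $\sigma_0\to\infty$.

Fix a small $\ep$ and then a large $\sigma_0$. For every $\mu\in\mathcal M$, the right side of \eqref{fix} is a contraction of the $\ep$-ball of $X$. Its fixed point is holomorphic in $\mu$, and by uniqueness it equals $w_\mu$ for real $\mu$. Evaluate it at a fixed $\xi\ge2$. We find that $\beta(\sigma)$ and $v_y(\sigma,0)$ extend holomorphically to the rectangle $\sigma_0+\xi+(\xi-1)\mathcal M$, with bound $C\ep$. These extensions agree on overlaps, since they agree on the real axis. The rectangles cover all large $\sigma$ with $|\arg\sigma|<3\pi/8$.

On $y=0$ we have $\sigma=s$ and $u_y=e^\Theta(\omega'(0)+v_y)$. As $\ep$ is arbitrary, integration of $\Theta'=-\kappa+\beta$ gives $\log u_y(s,0)=-\kappa s+o(|s|)$ in this sector. Now apply \eqref{gform}. Continuity in $c$ follows from Lemma \ref{cont} and Vitali's theorem.
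\end{proof}

\subsection{Oscillation of the Fourier coefficients}
\begin{proposition}\label{osc}
For large $n$ there are positive numbers $C_n(c)$ and continuous functions $\vartheta_n:J\to\R$ such that, uniformly in $c$ as $n\to\infty$,
$$a_n(c)=(-1)^nC_n(c)\big(\cos\vartheta_n(c)+o(1)\big),\qquad \vartheta_n(c)=(1+o(1))\sqrt{\frac{2\pi p^2n}{(p-1)c}}.$$
In particular, $a_n$ takes both signs on $J$ for every large $n$.
\end{proposition}
\begin{proof}
Put $G(x)=g_c(\pi-x)$. Then $G(2\pi-x)=G(x)$ and $(-1)^na_n=\int_0^{2\pi}G(x)e^{inx}dx$. For a small fixed $\delta$, Lemma \ref{analytic} and Proposition \ref{sector} allow us to integrate instead along the broken line with vertices $0$, $\delta e^{i\pi/4}$, $2\pi-\delta e^{-i\pi/4}$, $2\pi$. The horizontal side contributes $O(e^{-n\delta/\sqrt2})$. The other two sides give complex conjugate integrals.

On the first side put $x=e^{i\pi/4}(K/n)^{1/2}w$ and $\Lambda=\sqrt{Kn}$. Its contribution is
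$$I_n=e^{i\pi/4}\sqrt{K/n}\int_0^{\delta\sqrt{n/K}}e^{-\Lambda\Phi_n(w)}dw,$$
where
$$\Phi_n(w)=\Phi(w)-E_c(x)/\Lambda,\qquad \Phi(w)=e^{-i\pi/4}(w+w^{-1}).$$
By Proposition \ref{sector}, $\Phi_n\to\Phi$ locally uniformly in a complex neighbourhood of $(0,\infty)$. If $\delta$ is small, then also $\re\Phi_n\ge\frac12(w+w^{-1})$ on the whole path.

On $(0,\infty)$, $\re\Phi$ has its only minimum at $1$. There $\Phi'(1)=0$ and $\Phi''(1)=2e^{-i\pi/4}$. So $\Phi_n$ has a unique critical point $w_n$ near $1$, which is continuous in $c$ and tends to $1$. Shift the path near $1$ so that it passes horizontally through $w_n$. Laplace's method gives
$$I_n=e^{3\pi i/8}\sqrt{\frac{\pi K}{n\Lambda}}\;e^{-\Lambda\Phi_n(w_n)}(1+o(1)),\qquad \Phi_n(w_n)\to\sqrt2(1-i).$$
The horizontal side is negligible compared with $|I_n|$. The formula follows with $\vartheta_n=\frac{3\pi}8-\Lambda\im\Phi_n(w_n)$. Finally, the length of the interval $\vartheta_n(J)$ tends to infinity.
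\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) follows from Proposition \ref{osc} and Lemma \ref{transfer}.

For (ii), choose $c\in J$ with $a_n(c)=0$, which is possible by continuity. By Proposition \ref{sector}, $g_c$ vanishes to infinite order at $\pi$ and is positive nearby, so it is not analytic there. It is analytic at all other points of the circle. Hence $\sum_{l=0}^{n-1}g_c(\phi+2\pi l/n)$ is not a trigonometric polynomial, and $a_{kn}(c)\ne0$ for infinitely many $k$.

Choose $j\ge2$ and $k>2Nj$ of the same parity with $a_{jn}a_{kn}\ne0$, and put
$$F(\phi)=\cos n\phi+\eta\Big(\frac{\cos jn\phi}{a_{jn}}-\frac{\cos kn\phi}{a_{kn}}\Big).$$
Since $|\sin mx|\le m|\sin x|$, this is a profile for small $\eta>0$. We have $\mathcal I(t)=\eta(\cos jnt-\cos knt)$, so $\mathcal I(0)=\mathcal I(\pi/n)=0$. At $t_l=l\pi/(kn)$, $1\le l\le2N$, the sign of $\mathcal I$ is $(-1)^{l+1}$. Lemma \ref{transfer} gives an oval configuration in which $\la_1(t_l)$ is larger than both $\la_1(0)$ and $\la_1(\pi/n)$ for odd $l$, and smaller than both for even $l$. This proves (ii).
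\end{proof}

\subsection{The Laplacian}
Here we use a small hole near $\pa B_c$, for which the limit can be computed.

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Fix $L>0$ and put $q=e^{-L}$, $Q=q^2$ and $\ell=1/L=2/\log(1/Q)$. Take $c=1-r\cosh L$ and let $r\to0$. The domains $r^{-1}A_{c,r}$ converge to $\Pi=\{\re z>-\cosh L,\ |z|>1\}$. By Proposition \ref{reg}, the rescaled eigenfunctions, normalized at one point, converge along subsequences in $C^1_{\rm loc}$ up to the boundary. Each limit is a positive harmonic function in $\Pi$ vanishing on $\pa\Pi$.

The map $\zeta=(z+q)/(1+qz)$ takes $\Pi$ onto $1<|\zeta|<e^L$ and $\infty$ to $e^L$. So the limit is a multiple of the Poisson kernel of this annulus with pole $e^L$, namely
$$\ell\log|\zeta|+2\sum_{k\ge1}\frac{\sinh(k\log|\zeta|)}{\sinh kL}\cos k\theta,\qquad\theta=\arg\zeta .$$
Thus positive multiples of $g_{c,r}$ converge uniformly to $h_L^2$, where, for $z=e^{i\phi}$,
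\begin{equation}\label{h}
h_L(\phi)=\theta'(\phi)\Big(\ell+2\sum_{k\ge1}\frac{k\cos k\theta}{\sinh kL}\Big),\qquad \tan\frac\theta2=\tanh\frac L2\,\tan\frac\phi2 .
\end{equation}
It suffices to verify one of the two conditions of Lemma \ref{transfer} for $h_L^2$, for some $L$.

\smallskip\noindent\underline{$(a)$ $n=4,5,7$.} By Poisson summation, the bracket in \eqref{h} equals $\frac{\pi^2}{2L^2}\sum_{j\in\mathbb Z}\cosh^{-2}\frac{\pi(\theta+2\pi j)}{2L}$. Hence, as $L\to0$, the functions $(4Lh_L/\pi^2)^2$ converge pointwise to
$$g_*(\phi)=\frac{(1+s^2)^2}{\cosh^4(\pi s/2)},\quad s=\tan\frac\phi2,\qquad g_*(\pi)=0 .$$
We have $g_*(0)=1$. The table gives $g_*(j\pi/n)$ to within $10^{-6}$, and the resulting sum \eqref{alt}.
$$\begin{array}{c|cccccc|c}
n&j=1&2&3&4&5&6&\text{sum}\\\hline
4&.621123&.100910&.000192&&&&<-0.04\\
5&.741491&.263611&.022314&.000007&&&<-0.0003\\
7&.860548&.531327&.208553&.037117&.000968&.000000&<-0.003
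\end{array}$$
So \eqref{alt} holds for small $L$.

\smallskip
For the other orders we compute Fourier coefficients. Insert $1/\sinh kL=2\sum_{j\ge0}q^{(2j+1)k}$ and $\theta'=z\zeta'/\zeta$ in \eqref{h}, and sum over $k$. This gives
$$h_L=\ell\frac{1-Q}{|1+qz|^2}+2\re\sum_{j\ge0}\frac{w_jqz}{(1+y_jqz)^2},\qquad w_j=\frac{2Q^j(1-Q)}{(1-Q^{j+1})^2},\quad y_j=\frac{1-Q^j}{1-Q^{j+1}}.$$
For $k\ge0$ put $\gamma_k=\ell-k\sum_{j\ge1}w_jy_j^{k-1}$. Let $\beta_k=\gamma_k$ for $k\ne1$, and $\beta_1=\gamma_1-w_0$. The coefficient of $z^{\pm k}$ in $h_L$ is $(-q)^k\beta_k$. So the coefficient of $z^n$ in $h_L^2$ is $(-q)^nS_n$, where
$$S_n=\sum_{k=0}^n\beta_k\beta_{n-k}+2\sum_{k\ge1}Q^k\beta_k\beta_{n+k}.$$
We need $(-1)^nS_n<0$. For $Q\le\frac1{10}$ we have
\begin{equation}\label{bounds}
\ell-kW\le\gamma_k\le\ell,\qquad W:=\sum_{j\ge1}w_j\le2.05\,Q,\qquad 8.68\,Q\le\ell<1 .
\end{equation}

\noindent\underline{$(b)$ $n\ge4$ even.} As $Q\to0$ we have $w_0=2+O(Q)$, and so $S_n=(n+1)\ell^2-4\ell+O(Q)$. This is negative for small $Q$.

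\smallskip\noindent\underline{$(c)$ $n\ge9$ odd.} Write $y_j^{-1}=1+e_j$ for $j\ge1$, so that $0<e_j\le Q^j$. We first find $Q<\frac1{n+1}$ with $\gamma_{n-1}=0$. For small $Q$ we have $\gamma_{n-1}>0$. At $Q=\frac1{n+1}$,
$$\ell-\gamma_{n-1}\ge2(1-2Q)\big[(1-Q)(1+Q)^{2-n}+Q(1+Q^2)^{2-n}\big].$$
For $n=9,11,13$ the right side exceeds $0.88$, $0.87$, $0.86$, while $\ell$ is less than $0.87$, $0.81$, $0.76$. For $n\ge15$ it is at least $\frac2e(1-2Q)(1+Q)^3\ge\frac2e>\frac2{\log16}\ge\ell$. So $\gamma_{n-1}<0$ at $Q=\frac1{n+1}$, and the required $Q$ exists. Fix it.

Consider $d_k=\gamma_k-\gamma_{k+1}=\sum_{j\ge1}w_jy_j^k(1-ke_j)$. Each summand is positive for $k\le n$, decreases in $k$ while it is positive, and stays nonpositive afterwards. With $d=d_{n-1}>0$, it follows that
$$\gamma_n=-d,\qquad\gamma_{n+1}<0,\qquad\gamma_k\ge(n-1-k)d\quad\text{for all }k\ge0 .$$
Since $w_0>2$, we have $\beta_1<0$ and hence $\beta_1\beta_{n+1}>0$. For $k\ge2$ both $\gamma_k$ and $\gamma_{n+k}$ lie in $[-(k+1)d,\ell]$. Therefore
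$$\sum_{k\ge1}Q^k\beta_k\beta_{n+k}\ge-d\ell\sum_{k\ge2}(k+1)Q^k\ge-0.04\,d\ell .$$
In the first sum of $S_n$, the terms with $1\le k\le n-1$ are nonnegative. Keeping those with $k\le4$ or $k\ge n-4$, and using \eqref{bounds}, we obtain
$$\tfrac12S_n\ge d(-\ell+\gamma_2+2\gamma_3+3\gamma_4-0.04\,\ell)\ge d(4.96\,\ell-20W)>0 .$$
Cases $(a)$--$(c)$ cover all $n\ge4$.
\end{proof}

\subsection{Exponents close to $1$}
We now use thin annuli, whose Cheeger sets resemble those of the curved strips in \cite{KP}. For a continuous function $W$ on the circle, let $M(W)=\max_I\int_IW$, where $I$ runs over all arcs.

\begin{lemma}\label{thin}
Let $a>0$ and $t\in\R$, and let $F$ be a profile such that $W(\phi)=a\cos\phi-F(\phi-t)$ has negative mean. Take $c=a\delta^2$ and $f=1-\delta+\delta^2F$. For small $\delta>0$ this configuration is oval. Moreover, $\Ch(\Om_t)<2/\delta$ if $M(W)>\pi/4$, and $\Ch(\Om_t)>2/\delta$ if $M(W)<\pi/4$.
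\end{lemma}
\begin{proof}
The two boundary curves are $O(\delta^2)$-close in $C^2$ to concentric circles, so the configuration is oval. The radial width of $\Om_t$ is $\delta+\delta^2W+O(\delta^4)$. A disk inscribed between the curves therefore has radius $\delta/2+O(\delta^2)$. The arguments of its center and of its two contact points differ by $O(\delta^3)$.

Let $E_I$ be the part of $\Om_t$ over an arc $I$, closed at each end by the outward arc of an inscribed circle. Consider $\Per(E_I)-\frac2\delta|E_I|$. The two long sides and the area between them contribute $-2\delta\int_IW+O(\delta^2)$. The two caps contribute $\pi\delta-\frac2\delta\cdot\frac{\pi\delta^2}4+O(\delta^2)$. Hence, uniformly in $I$,
\begin{gather*}
\Per(E_I)-\tfrac2\delta|E_I|=2\delta\Big(\frac\pi4-\int_IW\Big)+O(\delta^2),\\
\Per(\Om_t)-\tfrac2\delta|\Om_t|=-2\delta\int_{-\pi}^\pi W+O(\delta^2).
\end{gather*}
The first formula proves the claim when $M(W)>\pi/4$.

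For the other claim, it is enough to show that the set $E$ of Proposition \ref{cheeger} is $\Om_t$ or some $E_I$. Its free arcs have radius $1/\Ch(\Om_t)\le\frac12$. None of them is a whole circle, for then $E$ would lie in a disk with Cheeger constant $2\Ch(\Om_t)$. The obstacle is convex and $B_c$ has radius $1$. So a circle of this radius, tangent to one boundary curve from the side of $\Om_t$, meets that curve only once. Thus every free arc joins the two curves and lies on an inscribed circle. Since $E$ is connected, it has either no free arc or exactly two, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
We find a profile $F$ of positive mean such that $W_t=\cos\phi-F(\phi-t)$ satisfies $M(W_0)>M(W_{\pi/n})>0$.

For $n\ge3$, let $\phi_0=\frac{4\pi}{3n}<\frac\pi2$ and $F=\cos\phi_0+\ep\cos n\phi$. For $\ep=0$ the only maximizing arc is $[-\phi_0,\phi_0]$. Hence
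$$M(W_t)=2(\sin\phi_0-\phi_0\cos\phi_0)-\tfrac{2\ep}n\sin n\phi_0\cos nt+o(\ep).$$
Since $\sin n\phi_0<0$, any small $\ep>0$ will do.

For $n=2$, let $F_0=\cos2\phi-\frac18\cos4\phi$. This is a profile, since $F_0'=-(2-\cos2\phi)\sin2\phi$. Take $F=\ep F_0+\ep^3$. The integral of $F_0$ over any arc of length $\pi$ is zero. Optimizing the two endpoints near $\pm\pi/2$ therefore gives
$$M(W_t)=2+\ep^2F_0(\tfrac\pi2-t)^2+o(\ep^2).$$
Since $F_0(\frac\pi2)=-\frac98$ and $F_0(0)=\frac78$, any small $\ep>0$ will do again.

Now multiply $W_t$ by a constant $a>0$ such that $aM(W_0)>\frac\pi4>aM(W_{\pi/n})$. Lemma \ref{thin}, with the profile $aF$, gives $\Ch(\Om_0)<2/\delta<\Ch(\Om_{\pi/n})$ for a small fixed $\delta$. By Proposition \ref{cheeger}, $\la_1(0)<\la_1(\pi/n)$ for all $p$ close to $1$.
\end{proof}

\subsection{Small obstacles}
We use the functional analytic approach of Lanza de Cristoforis \cite{Lan}. See \cite{ABLM} for related expansions of eigenvalues in planar domains with a small hole.

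\begin{proof}[Proof of Theorem \ref{T3}]
Let $(\la_0,u_0)$ be the first eigenpair of $B_c$, with $u_0>0$ and $\|u_0\|_2=1$. The kernel of $(-\Delta-\la)^{-1}$ on $B_c$ is $u_0(x)u_0(y)/(\la_0-\la)+R_\la(x,y)$, where
$$R_\la(x,y)=-\tfrac1{2\pi}J_0(\sqrt\la\,|x-y|)\log|x-y|+H_\la(x,y).$$
The function $H$ is real analytic near $(\la,x,y)=(\la_0,0,0)$.

Put $z=\ep e^{it}$ and $\Gamma=\pa P$. Suppose that $\la$ and a small $\mu\in L^2(\Gamma)$ satisfy
\begin{equation}\label{sys}
\int_\Gamma R_\la(zx,zy)\mu(y)\,ds_y=u_0(zx)\quad(x\in\Gamma),\qquad \la=\la_0+\int_\Gamma u_0(zy)\mu(y)\,ds_y .
\end{equation}
Then $u_0-\int_\Gamma R_\la(\cdot,zy)\mu(y)\,ds_y$ is an eigenfunction of $B_c\setminus z\overline P$ with eigenvalue $\la$. Since $\la<\la_2(B_c)$, this is the first eigenvalue.

Let $S\mu=-\frac1{2\pi}\int_\Gamma\log|\cdot-y|\,\mu(y)\,ds_y$. Put $\ell=1/\log(1/\ep)$ and $\tau=\ep^2/\ell$, and introduce an unknown $\xi$ by $\int_\Gamma\mu=2\pi\ell\xi$. Write $J_0(\sqrt s)=1+sE(s)$, with $E$ entire. The first equation in \eqref{sys} becomes
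$$\xi+S\mu+\int_\Gamma\Big[\frac{\la|x-y|^2}{2\pi}E(\la z\bar z|x-y|^2)\big(\tau-z\bar z\log|x-y|\big)+H_\la(zx,zy)\Big]\mu(y)\,ds_y=u_0(zx).$$
We regard $z,\bar z,\ell,\tau$ as independent complex parameters. The three equations for $(\xi,\mu,\la)$ are holomorphic in them. When the parameters vanish, $(u_0(0),0,\la_0)$ is a solution.

The map $(\xi,\mu)\mapsto(\xi+S\mu,\int_\Gamma\mu)$ is an isomorphism from $\C\times L^2(\Gamma)$ onto $H^1(\Gamma)\times\C$; cf.\ \cite{Ver}. So the implicit function theorem gives a unique nearby solution, holomorphic in the parameters. It is real for their actual values. The symmetries of $P$ and $B_c$ show that $\la$ is invariant under $(z,\bar z)\mapsto(e^{2\pi i/n}z,e^{-2\pi i/n}\bar z)$ and under $z\leftrightarrow\bar z$. Hence
$$\la=\sum_{m\ge0}\Lambda_m(z\bar z,\ell,\tau)(z^{mn}+\bar z^{mn}).$$
Cauchy's estimates and $|\sin mnt|\le m|\sin nt|$ give
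$$\frac{d\la}{dt}=-2n\big(\Lambda_1(0,0,0)+o(1)\big)\ep^n\sin nt .$$
It remains to prove that $\Lambda_1(0,0,0)>0$.

Set $\bar z=\ell=\tau=0$. Then $u_0(zx)$ becomes $\sum_k\alpha_kz^kx^k$. By Graf's addition theorem, $\alpha_k$ is a positive multiple of $J_k(c\sqrt{\la_0})$. So $\alpha_k>0$, because $c\sqrt{\la_0}$ is less than the first positive zero of $J_0$.

Now $\int_\Gamma\mu=0$, and the first equation reads $\xi+S\mu=\sum_k(\alpha_k+O(z))z^kx^k$. Let $V_k=\xi_k+S\mu_k$, where $\int_\Gamma\mu_k=0$ and $V_k=x^k$ on $\Gamma$. Put
$$c_{jk}=\int_\Gamma x^j\mu_k\,ds=\int_{\R^2}\nabla V_j\cdot\nabla V_k.$$
These numbers vanish if $jk=0$. By symmetry they also vanish unless $n$ divides $j+k$. The second equation in \eqref{sys} then gives
$$\Lambda_1(0,0,0)=\sum_{j=1}^{n-1}\alpha_j\alpha_{n-j}c_{j,n-j}.$$

In $P$ the functions $V_j$ are holomorphic, so $\nabla V_j\cdot\nabla V_k=0$ there. Outside $P$ we use the exterior conformal map $\Psi(w)=\varrho(w+bw^{1-n}+\cdots)$, with $\varrho>0$ and $b\in\R$. For the bounded harmonic extensions of functions $F_1,F_2$ on the unit circle, the Dirichlet form equals $2\pi\sum_m|m|\widehat F_1(m)\widehat F_2(-m)$. Since $\Psi^k=\varrho^k(w^k+kbw^{k-n}+\cdots)$, we get $c_{jk}=4\pi jk\varrho^nb$ when $j+k=n$.

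Finally, $\log|\Psi(e^{i\theta})|=\log\varrho+b\cos n\theta+\cdots$. By symmetry and (A2), this function is nonincreasing and nonconstant on $[0,\pi/n]$. Hence $b>0$, which completes the proof.
\end{proof}

\begin{remark}\label{error}
In the proof of \cite[Proposition 3.3]{CG}, Hadamard's formula for $\la_1'(t)$ is split into two sums over pairs of adjacent sectors, one sum for each half of the disk. The first sum is shown to be positive, and the second is declared positive by analogy.

However, the sign of the normal velocity alternates from sector to sector all the way round. The smaller sector of a pair, on the other hand, is the first one in the upper half and the second one in the lower half \cite[Lemmas 2.3 and 3.1]{CG}. So the comparison used there gives the two sums opposite signs.

For example, let $n=2$, and let $g_0,\dots,g_3$ be the values of $|\nabla u|^p$ at the four mirror images of a point of the obstacle's boundary. The integrand is a nonnegative multiple of $(g_1-g_0)-(g_2-g_3)$, and the comparison yields only $g_1\ge g_0$ and $g_2\ge g_3$. The same pairing of sectors is used in \cite{CR}. The concentric result of \cite{EK} is not affected.
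\end{remark}

\subsection*{Open Problem}
We have not determined all the pairs $(p,n)$ for which the ON/OFF principle fails, and the threshold $n_0(p)$ in Theorem \ref{T1} is not explicit. For the Laplacian, only $n=2$ and $n=3$ remain undecided.

\begin{thebibliography}{99}
\bibitem{ABLM} L. Abatangelo, V. Bonnaillie-No\"el, C. L\'ena and P. Musolino, Asymptotic behavior of $u$-capacities and singular perturbations for the Dirichlet-Laplacian, arXiv:1911.06686.
\bibitem{Ang} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem{AA} T. V. Anoop and K. Ashok Kumar, Domain variations of the first eigenvalue via a strict Faber--Krahn type inequality, arXiv:2202.04033.
\bibitem{ABS} T. V. Anoop, V. Bobkov and S. Sasi, On the strict monotonicity of the first eigenvalue of the $p$-Laplacian on annuli, Trans. Amer. Math. Soc. 370 (2018).
\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, Indiana Univ. Math. J. 30 (1981).
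\bibitem{CG} A. M. H. Chorwadwala and M. Ghosh, Optimal shapes for the first Dirichlet eigenvalue of the $p$-Laplacian and dihedral symmetry, J. Math. Anal. Appl. (2022), 125901. Numbering as in arXiv:2108.04039.
\bibitem{CR} A. M. H. Chorwadwala and S. Roy, How to place an obstacle having a dihedral symmetry inside a disk so as to optimize the fundamental Dirichlet eigenvalue, J. Optim. Theory Appl. 184 (2020); arXiv:1707.01368.
\bibitem{EK} A. El Soufi and R. Kiwan, Extremal first Dirichlet eigenvalue of doubly connected plane domains and dihedral symmetry, SIAM J. Math. Anal. 39 (2007).
\bibitem{GS} J. Garc\'ia Meli\'an and J. Sabina de Lis, On the perturbation of eigenvalues for the $p$-Laplacian, C. R. Acad. Sci. Paris S\'er. I 332 (2001).
\bibitem{HKK} E. M. Harrell, P. Kr\"oger and K. Kurata, On the placement of an obstacle or a well so as to optimize the fundamental eigenvalue, SIAM J. Math. Anal. 33 (2001).
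\bibitem{KF} B. Kawohl and V. Fridman, Isoperimetric estimates for the first eigenvalue of the $p$-Laplace operator and the Cheeger constant, Comment. Math. Univ. Carolin. 44 (2003).
\bibitem{Kes} S. Kesavan, On two functionals connected to the Laplacian in a class of doubly connected domains, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003).
\bibitem{KP} D. Krej\v ci\v r\'ik and A. Pratelli, The Cheeger constant of curved strips, Pacific J. Math. 254 (2011).
\bibitem{Lan} M. Lanza de Cristoforis, Asymptotic behavior of the solutions of the Dirichlet problem for the Laplace operator in a domain with a small hole. A functional analytic approach, Analysis (Munich) 28 (2008).
\bibitem{Lie} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988).
\bibitem{Lin} P. Lindqvist, On the equation $\dv(|\nabla u|^{p-2}\nabla u)+\la|u|^{p-2}u=0$, Proc. Amer. Math. Soc. 109 (1990); B. Kawohl and P. Lindqvist, Positive eigenfunctions for the $p$-Laplace operator revisited, Analysis (Munich) 26 (2006).
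\bibitem{Par} E. Parini, An introduction to the Cheeger problem, Surv. Math. Appl. 6 (2011).
\bibitem{Sim} B. Simon, The definition of molecular resonance curves by the method of exterior complex scaling, Phys. Lett. A 71 (1979).
\bibitem{Tru} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967).
\bibitem{Vaz} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, Appl. Math. Optim. 12 (1984).
\bibitem{Ver} G. Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, J. Funct. Anal. 59 (1984).
\end{thebibliography}
\end{document}
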